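\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of global uniqueness in two dimensions]
{A short proof of global uniqueness for the Navier-Stokes equations
and the Lam\'e system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Imanuvilov and Yamamoto showed that, in a plane domain, the
Dirichlet-to-Neumann map determines the viscosity in the stationary
Navier-Stokes equations and both coefficients of the isotropic Lam\'e system.
We give a short self-contained proof of both theorems, under weaker hypotheses.
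The two problems are reduced to one $2\times2$ first-order system which keeps
the velocity, or the displacement, as an unknown. By Bukhgeim's method,
solutions of two such systems with equal boundary values differ by a fixed
matrix factor. Rigid motions then show that this factor is the identity.
No Carleman estimate is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the recovery of the viscosity of a plane fluid, and of the
two moduli of a plane elastic body, from measurements on the whole boundary.
The medium occupies a bounded connected open set $\Omega\subset\R^2$, which may
have holes. Its boundary is smooth and has outer unit normal $\nu$. For a
vector field $u$ we write $\epsilon(u)=\frac12(\nabla u+\nabla u^{T})$.

A steady flow with viscosity $\mu>0$, velocity $u$ and pressure $p$ obeys
\begin{equation}\label{NS}
-2\dv(\mu\epsilon(u))+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0
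\quad\mbox{in }\Omega .
\end{equation}
The Dirichlet-to-Neumann map is
$$
\Lambda_\mu:\ u|_{\partial\Omega}\longmapsto(\partial_\nu u,p)|_{\partial\Omega},
$$
where $(u,p)\in H^2(\Omega)\times H^1(\Omega)$ runs over the solutions of
(\ref{NS}). A solution is not determined by $u|_{\partial\Omega}$ (one may
always add a constant to $p$), so equality of two such maps means equality of
their graphs. Only small boundary values will be used.

\begin{theorem}\label{thmNS}
Let $\mu_1,\mu_2\in C^3(\ov\Omega)$ be positive on $\ov\Omega$ and equal on
$\partial\Omega$. If $\Lambda_{\mu_1}=\Lambda_{\mu_2}$, then the two viscosities
coincide in $\Omega$.
\end{theorem}

This contains Theorem 1.1 of Imanuvilov and Yamamoto \cite{IY}, where the
viscosities are of class $C^{10}$ and agree on $\partial\Omega$ to order ten.
The three dimensional counterparts are due to Heck, Li and Wang \cite{HLW} and
to Li and Wang \cite{LW}.

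We turn to elasticity. For moduli with $\mu>0$ and $\lambda+\mu>0$ on
$\ov\Omega$, an equilibrium displacement $u$ satisfies
\begin{equation}\label{Lame}
\dv\big(2\mu\epsilon(u)+\lambda(\dv u)I\big)=0\quad\mbox{in }\Omega ,
\end{equation}
and the measurements are described by the bounded operator
$$
\Lambda_{\mu,\lambda}:H^{\frac12}(\partial\Omega)\to H^{-\frac12}(\partial\Omega),
\qquad u|_{\partial\Omega}\longmapsto
\big(2\mu\epsilon(u)+\lambda(\dv u)I\big)\nu .
$$

\begin{theorem}\label{thmL}
For $j=1,2$ let $\mu_j\in C^3(\ov\Omega)$ and $\lambda_j\in C^1(\ov\Omega)$, with
$\mu_j>0$ and $\lambda_j+\mu_j>0$ on $\ov\Omega$. If
$\Lambda_{\mu_1,\lambda_1}=\Lambda_{\mu_2,\lambda_2}$, then
$(\mu_1,\lambda_1)=(\mu_2,\lambda_2)$ in $\Omega$.
\end{theorem}

For coefficients of class $C^{10}$ this is Theorem 1.2 of \cite{IY}.
The related literature is as follows.

\medskip
{\bf Two dimensional case.}

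Nakamura and Uhlmann \cite{NU1} treated Lam\'e coefficients close to constants.
The only proof of global uniqueness for (\ref{Lame}) that we know is the one in
\cite{IY}. It passes to a $3\times3$ second-order system and carries a
stationary phase expansion to its third term. The result is a pair of
integro-differential equations with principal parts $\Delta^2(\mu_1-\mu_2)$ and
$\Delta(\lambda_1-\lambda_2)$, which are handled by Carleman estimates.

For fluids there is a second proof, by Lai, Uhlmann and Wang \cite{LUW}, who
measure the boundary stress. It is the work closest to ours. They go from the
Stokes equations to a fourth-order equation of thin plate type, and from there
to a first-order system. Then they invoke the theorem of Albin, Guillarmou,
Tzou and Uhlmann \cite{AGTU}, by which the Cauchy data determine such a system
up to a gauge.

We take the plan of using a first-order system from \cite{LUW}, and simplify
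in three places.
\begin{enumerate}
\item The substitution $v=2\partial_z(\mu u)-p$ leads directly from both the
Stokes and the Lam\'e equations to a first-order system for $(\ov u,v)$. No
stream function or stress function is introduced. For constant coefficients,
$v$ is the classical holomorphic combination of dilatation and rotation
(see \cite{Mu}).
\item Since $u$ remains an unknown, the gauge can be tested on rigid motions,
which are solutions for every medium. This identifies the coefficients in a few
lines of linear algebra. No higher-order equation for $\mu_1-\mu_2$ arises.
\item The case of \cite{AGTU} that we need is proved here in full. The strategy
is that of Bukhgeim \cite{Bu}, Guillarmou and Tzou \cite{GT} and \cite{AGTU},
but one elementary inequality, (\ref{osc}), controls all the remainders and
also gives uniqueness for the Cauchy problem.
\end{enumerate}
Besides textbook analysis, we quote only the mapping properties of the Cauchy
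transform and the solvability of the linear direct problems.

\medskip
{\bf Three dimensional case.}

Uniqueness for small $\nabla\mu$ is due to Eskin and Ralston \cite{ER} and to
Nakamura and Uhlmann \cite{NU2}. The recent preprints \cite{OA,DD} remove the
smallness condition for smooth, strongly convex moduli, and \cite{LLLN} gives a
reconstruction. They exploit holomorphic dependence on a complex null
direction. The plane has only two such directions, and we do not use these
works.

All these problems descend from Calder\'on's question \cite{C} on the
conductivity equation, which was answered by Sylvester and Uhlmann \cite{SU} in
dimension at least three and by Nachman \cite{N} in the plane. First-order
systems were applied to it by Brown and Uhlmann \cite{BU}.

Section 2 collects facts on the Cauchy transform and on one oscillatory
integral. Section 3 builds special solutions of first-order systems, and
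Section 4 deduces the gauge relation from them. Section 5 contains the
reduction to first order. The two theorems are proved in Section 6.

\section{Preliminary results}

\noindent{\bf Notations.}
Points and vectors of the plane are also regarded as complex numbers. We write
$z=x_1+ix_2$, $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$,
$\dbar=\frac12(\partial_{x_1}+i\partial_{x_2})$, and $\mu_z=\partial\mu$,
$\mu_{\ov z}=\dbar\mu$. The pairing $(a,b)=a^Tb$ on $\C^2$ is bilinear, and
$e_1,e_2$ is the standard basis. Matrices are $2\times2$, and a bar means
entrywise conjugation. Function spaces are taken over $\Omega$ unless another
set is shown. We put $H^m=W^m_2$, and $H^1_0$ consists of the elements of $H^1$
with zero trace. Recall that $H^1\subset L^q$ for all $q<\infty$, that $W^1_4$
is an algebra compactly embedded in $C(\ov\Omega)$, and that multiplication by
an element of $W^1_4$ is bounded on $H^1$.

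\medskip
The Cauchy transform is
$$
Tg(\zeta)=\frac1\pi\int_\Omega\frac{g(z)}{\zeta-z}\,dx,\qquad\zeta\in\C .
$$
The following facts are classical. For part A see \cite[Chapter I]{VE}; part B
follows from Plancherel's theorem.

\begin{proposition}\label{cauchy}
{\bf A)} If $1<q<\infty$, then $T:L^q(\Omega)\to W^1_q(B)$ is bounded for every
disc $B$, and $\dbar Tg$ is the extension of $g$ by zero. If $a\in H^1_0$, then
$T\dbar a=a$.

{\bf B)} If $g\in L^2(\C)$ vanishes outside $\Omega$ and $\dbar g\in L^2(\C)$,
then $g\in H^1_0(\Omega)$ and $\|\nabla g\|_{L^2}=2\|\dbar g\|_{L^2}$.
\end{proposition}

The next fact is also well known (see \cite{Es,AGTU}). We include a proof, which
removes zeros as in the classical theory of Riemann-Hilbert problems.

\begin{proposition}\label{frame}
For every matrix $A\in C(\ov\Omega)$ there is a matrix $F\in W^1_4$, invertible
at each point of $\ov\Omega$, such that $\dbar F=AF$.
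\end{proposition}

{\bf Proof.}
Extend $A$ by zero. The operator $g\mapsto T(Ag)$ is compact on
$C(\ov\Omega;\C^2)$, so the range of $g\mapsto g-T(Ag)$ has finite codimension.
Hence it contains $P_1e_1$ and $P_2e_2$ for some nonzero polynomials
$P_1(z),P_2(z)$. This gives a matrix
$$
F=\operatorname{diag}(P_1,P_2)+T(AF).
$$
The right-hand side extends $F$ to a solution of $\dbar F=AF$ on $\C$ which is
locally in $W^1_q$ for all $q<\infty$. Since $\dbar\det F=(\tr A)\det F$, the
function $d=e^{-T\tr A}\det F$ is entire. It is not identically zero, because
$T(AF)\to0$ at infinity. So it has finitely many zeros in $\ov\Omega$.

Let $z_0$ be one of them. After multiplying $F$ on the right by a constant
invertible matrix, we may assume that its first column $f$ vanishes at $z_0$.
As $f$ is H\"older continuous with every exponent less than one,
$g=f/(z-z_0)$ is locally in $L^q$ for all $q<\infty$. The equation $\dbar g=Ag$
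holds away from $z_0$. It also holds across $z_0$, since the gradients of the
cut-off functions $\chi((z-z_0)/\delta)$ tend weakly to zero in $L^2$ as
$\delta\to0$. Thus $g-T(Ag)$ is entire, and $g$ is locally in every $W^1_q$.
Replacing $f$ by $g$ divides $d$ by $z-z_0$. After finitely many such steps no
zero is left in $\ov\Omega$. $\blacksquare$

\medskip
For $\widetilde z\in\Omega$ and $\tau\in\R$ we put
$$
\Phi(z)=(z-\widetilde z)^2,\qquad E_\tau=e^{\tau(\ov\Phi-\Phi)},
$$
so that $|E_\tau|=1$. Constants may depend on $\widetilde z$ but never on $\tau$.
The use of Plancherel's theorem in part B below is familiar from \cite{BIY}.

\begin{proposition}\label{oscprop}
{\bf A)} For $a,b\in H^1$ and $|\tau|\ge1$,
\begin{equation}\label{osc}
\Big|\int_\Omega E_\tau\,ab\,dx\Big|\le C|\tau|^{-5/6}\|a\|_{H^1}\|b\|_{H^1}.
\end{equation}

{\bf B)} Let $g\in L^2$. If $\tau\int_\Omega E_\tau g\,dx\to0$ as
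$\tau\to+\infty$ for every $\widetilde z\in\Omega$, then $g=0$.
\end{proposition}

{\bf Proof.}
A) By conjugation we may take $\tau\ge1$. Put $h=ab$, $\xi=z-\widetilde z$ and
$\rho=(1+2\tau|\xi|^2)^{-1}$. Then
$$
E_\tau=\rho E_\tau+\xi\rho\,\dbar E_\tau,\qquad|\dbar(\xi\rho)|\le\rho,
$$
and $|\xi\rho|\le C/\tau$ on $\partial\Omega$. One integration by parts and
H\"older's inequality give
$$
\Big|\int_\Omega E_\tau h\,dx\Big|\le
2\|\rho\|_{L^{6/5}(\C)}\|h\|_{L^6}
+\|\xi\rho\|_{L^3(\C)}\|\dbar h\|_{L^{3/2}}
+\frac C\tau\|h\|_{L^1(\partial\Omega)} .
$$
By scaling, both norms over $\C$ are constant multiples of $\tau^{-5/6}$. By the
Sobolev and trace inequalities, the three norms of $h$ are at most
$C\|a\|_{H^1}\|b\|_{H^1}$.

B) Extend $g$ by zero. As a function of $\widetilde z$, the integral
$\frac{2\tau}\pi\int_\Omega E_\tau g\,dx$ is the convolution of $g$ with
$\frac{2\tau}\pi e^{-4i\tau x_1x_2}$. The Fourier transform of this kernel is
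$e^{i\eta_1\eta_2/(4\tau)}$, which is bounded and tends to $1$ pointwise. So the
convolution tends to $g$ in $L^2(\C)$, and hence almost everywhere along a
sequence. $\blacksquare$

\section{Construction of special solutions to first-order systems}

Let $R\in W^1_4$ be a matrix. We construct solutions with Bukhgeim's phase
$\Phi$ for the real-linear system
\begin{equation}\label{vekua}
\dbar w=R\ov w\quad\mbox{in }\Omega .
\end{equation}

\begin{proposition}\label{cgo}
{\bf A)} Let $f\in H^1(\Omega;\C^2)$ be holomorphic. For large $|\tau|$ there
are $a_0,a_1\in H^1(\Omega;\C^2)$ such that
$e^{\tau\Phi}(ca_0+\ov ca_1)$ solves (\ref{vekua}) for every $c\in\C$, and
\begin{equation}\label{rem}
\|a_0-f\|_{H^1}+\|a_1\|_{L^2}\le C|\tau|^{-5/6}.
\end{equation}

{\bf B)} The only solution of (\ref{vekua}) in $H^1_0$ is $w=0$.
\end{proposition}

{\bf Proof.}
For $w=e^{\tau\Phi}a$, the system reads $\dbar a=E_\tau R\ov a$. Consider the
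antilinear operator $Ka=T(E_\tau R\ov a)$. We claim that
\begin{equation}\label{K}
\|K\|_{L^2\to H^1}\le C,\qquad\|K\|_{H^1\to L^2}\le C|\tau|^{-5/6}.
\end{equation}
The first bound is Proposition \ref{cauchy}. The second follows by duality,
because Fubini's theorem and (\ref{osc}) give
$$
\Big|\int_\Omega(\varphi,Ka)\,dx\Big|
=\Big|\int_\Omega E_\tau\,(T\varphi,R\ov a)\,dx\Big|
\le C|\tau|^{-5/6}\|\varphi\|_{L^2}\|a\|_{H^1}.
$$
Thus $\|K^2\|_{H^1\to H^1}\le C|\tau|^{-5/6}\le\frac12$ for large $|\tau|$. Put
$$
a_0=(I-K^2)^{-1}f,\qquad a_1=Ka_0 .
$$
Then (\ref{rem}) follows from (\ref{K}). The function $a=ca_0+\ov ca_1$ satisfies
$a=cf+Ka$, and so $\dbar a=E_\tau R\ov a$. This proves A.

If $w\in H^1_0$ solves (\ref{vekua}), then $a=e^{-\tau\Phi}w$ satisfies
$a=T\dbar a=Ka$. Hence $a=K^2a$, and $a=0$. $\blacksquare$

\section{Derivation of the gauge relation between two systems}

For $j=1,2$ let $A_j,Q_j\in C^1(\ov\Omega)$ be matrices, and put
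$$
\mathcal S_j=\{W\in H^1(\Omega;\C^2):\ \dbar W=A_jW+Q_j\ov W\}.
$$
The following is a version of the theorem of \cite{AGTU}.

\begin{proposition}\label{gauge}
Suppose that for each $W_1\in\mathcal S_1$ there is $W_2\in\mathcal S_2$ with
$W_1-W_2\in H^1_0$. Then there is a matrix $G\in C(\ov\Omega)$ such that
$GQ_1=Q_2\ov G$ and
\begin{equation}\label{W2}
W_2=GW_1\quad\mbox{whenever } W_j\in\mathcal S_j
\mbox{ and } W_1-W_2\in H^1_0 .
\end{equation}
\end{proposition}

{\bf Proof.}
Let $F_j$ be the matrix given by Proposition \ref{frame} for $A_j$. The
substitution $W_j=F_jw_j$ turns the two systems into
\begin{equation}\label{wj}
\dbar w_j=R_j\ov{w_j},\qquad R_j=F_j^{-1}Q_j\ov{F_j}\in W^1_4 .
\end{equation}
Put $M_0=F_2^{-1}F_1$. Let $M\in W^1_4$ be any matrix equal to $M_0$ on
$\partial\Omega$, and put
$$
S=MR_1-R_2\ov M .
$$

{\it Step 1. An integral identity.}
Let $w_1\in H^1$ solve the first system in (\ref{wj}). By hypothesis the second
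has a solution $w_2$ with $w_2-Mw_1\in H^1_0$. Let $y\in H^1$ solve
$\dbar y=-\ov{R_2}^{\,T}\ov y$. Then
$$
\dbar(y,w_2)=(y,R_2\ov{w_2})-\ov{(y,R_2\ov{w_2})}
$$
is purely imaginary. Its integral depends only on the boundary values of $y$
and $w_2$, so $\re\int_\Omega\dbar(y,Mw_1)\,dx=0$. By the equations for $y$ and
$w_1$, this says that
$$
\re\int_\Omega\big\{(y,(\dbar M)w_1)+(y,S\ov{w_1})\big\}\,dx=0 .
$$
Let $f,g\in H^1(\Omega;\C^2)$ be holomorphic. Proposition \ref{cgo}, applied with
$(R_1,f,\tau)$ and with $(-\ov{R_2}^{\,T},g,-\tau)$, allows us to take
$$
w_1=e^{\tau\Phi}a,\quad a=ca_0+\ov ca_1,\qquad
y=e^{-\tau\Phi}b,\quad b=cb_0+\ov cb_1 .
$$
We obtain
\begin{equation}\label{id}
\re\int_\Omega\big\{(b,(\dbar M)a)+E_\tau\,(b,S\ov a)\big\}\,dx=0 .
\end{equation}

{\it Step 2. The matrix $M$ can be chosen holomorphic.}
Take $M=M_0$ and $c=1$, and let $\tau\to+\infty$. The matrices $S$ and
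$\dbar M_0=F_2^{-1}(A_1-A_2)F_1$ are bounded, and $a\to f$, $b\to g$ in $L^2$.
By (\ref{osc}) the second term of (\ref{id}) tends to zero. Hence
$$
\re\int_\Omega(g,(\dbar M_0)f)\,dx=0 .
$$
Choose $f=f_0/(\zeta-z)$ with $\zeta\notin\ov\Omega$, and let $f_0,g$ range over
$\C^2$. We find that $T\dbar M_0$ vanishes outside $\ov\Omega$, and by continuity
on $\partial\Omega$. From now on we take
$$
M=M_0-T\dbar M_0 .
$$
This matrix belongs to $W^1_4$, equals $M_0$ on $\partial\Omega$, and satisfies
$\dbar M=0$.

{\it Step 3. For this choice, $S=0$.}
Let $f,g$ be constant vectors. When we add the identities (\ref{id}) for $c=1$
and $c=i$, the mixed terms cancel:
$$
\re\int_\Omega E_\tau\big\{(b_0,S\ov{a_0})+(b_1,S\ov{a_1})\big\}\,dx=0 .
$$
The expression in braces equals
$$
(g,S\ov f)+(b_0-g,S\ov{a_0})+(g,S(\ov{a_0}-\ov f))+(b_1,S\ov{a_1}).
$$
The two middle terms contribute $O(\tau^{-5/3})$ by (\ref{osc}) and (\ref{rem}).
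The last contributes $O(\tau^{-5/3})$ by (\ref{rem}) and the Cauchy-Schwarz
inequality. As $f$ and $g$ are arbitrary, $\int_\Omega E_\tau S\,dx=O(\tau^{-5/3})$
for every $\widetilde z\in\Omega$. Proposition \ref{oscprop} B gives $S=0$.

{\it Step 4. Conclusion.}
Put $G=F_2MF_1^{-1}$. The equality $MR_1=R_2\ov M$ is the same as
$GQ_1=Q_2\ov G$. Let $W_j=F_jw_j$ be as in (\ref{W2}). Since $\dbar M=0$ and $S=0$,
the function $w_2-Mw_1\in H^1_0$ solves the second system in (\ref{wj}). It
vanishes by Proposition \ref{cgo} B, so $W_2=GW_1$. $\blacksquare$

\section{Reduction of the Stokes equations and the Lam\'e system
to first order}

Let $\mu\in C^3(\ov\Omega)$ be positive, and let $\alpha\in C^1(\ov\Omega)$ be
either positive on $\ov\Omega$ or identically zero. For a vector field $u\in H^1$
and a real function $p\in L^2$, consider the equations
\begin{equation}\label{sys}
\dv\sigma=0,\quad\dv u=-\alpha p,\qquad\mbox{where}\quad
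\sigma=2\mu\epsilon(u)-(p+\mu\dv u)I .
\end{equation}
For $\alpha=0$ these are the Stokes equations. For $\alpha=1/(\lambda+\mu)$,
elimination of $p$ gives $\sigma=2\mu\epsilon(u)+\lambda(\dv u)I$, and we have
the Lam\'e system.

The Dirichlet problem for (\ref{sys}) is solvable for all boundary values in
$H^{\frac12}(\partial\Omega)$, provided that they have zero total flux when
$\alpha=0$. The field $u\in H^1$ is unique and depends continuously on the data.
This is the usual application of the Lax-Milgram lemma; for $\alpha=0$ the
pressure is then recovered as in \cite[Chapter IV]{Ga}.

We now regard $u$ as a complex function. Then
$$
\dv u=2\re\partial u,\qquad\tfrac12(\sigma_{11}+\sigma_{22})=-p,\qquad
\tfrac12(\sigma_{11}-\sigma_{22})+i\sigma_{12}=2\mu\dbar u .
$$
For a real function $\varphi$, the vector $\sigma\nabla\varphi$ is therefore the
complex number $2(2\mu\,\dbar u\,\partial\varphi-p\,\dbar\varphi)$. So (\ref{sys})
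becomes
\begin{equation}\label{csys}
\dbar p=2\partial(\mu\dbar u),\qquad 2\re\partial u=-\alpha p .
\end{equation}
The traction $\sigma\nu$ is, up to a factor $2$, the functional
$$
N(\varphi)=\int_\Omega\big(2\mu\,\dbar u\,\partial\varphi-p\,\dbar\varphi\big)\,dx,
\qquad\varphi\in H^1(\Omega;\C),
$$
which vanishes on $H^1_0$. We call $(u|_{\partial\Omega},N)$ the Cauchy data of
the solution, and denote the set of all Cauchy data by $\mathcal C_{\mu,\alpha}$.
Below, an index $j=1,2$ refers to the medium $(\mu_j,\alpha_j)$.

Boundary determination for the Lam\'e system goes back to \cite{ANS}. The small
part of it that we need follows, for both systems at once, from solutions with
a pole close to the boundary, in the spirit of Alessandrini \cite{Al}.

\begin{proposition}\label{bdry}
If $\mathcal C_{\mu_1,\alpha_1}=\mathcal C_{\mu_2,\alpha_2}$, then
$\beta=\mu_1-\mu_2$ and $\nabla\beta$ vanish on $\partial\Omega$.
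\end{proposition}

{\bf Proof.}
Let $h$ be holomorphic near $\ov\Omega$. Since $\partial\ov h=0$, the field
$\ov h$ is divergence free. So each medium has a solution $u=\ov h+r$ with
$r\in H^1_0$. Two integrations by parts give
$$
J:=\int_\Omega\mu h'\,\dbar r\,dx=\int_\Omega h\,\partial(\mu_{\ov z}r)\,dx,
\qquad\mbox{so}\quad|J|\le C\|h\|_{L^2}\|r\|_{H^1}.
$$
Since $\partial r=\partial u$, we also have
$$
0=\re N(\ov r)=2\re J+\int_\Omega\big(2\mu|\dbar r|^2+\tfrac12\alpha p^2\big)\,dx .
$$
Hence $\|r\|_{H^1}^2\le C|J|$, and therefore $|J|\le C\|h\|_{L^2}^2$. Finally,
$N(h)=2\int_\Omega\mu|h'|^2dx+2J$. We can choose the solutions for the two media
so that $N_1=N_2$, and then
\begin{equation}\label{beta}
\Big|\int_\Omega\beta\,|h'|^2\,dx\Big|\le C\int_\Omega|h|^2\,dx,
\end{equation}
with $C$ independent of $h$.

Fix $z_0\in\partial\Omega$, write $\nu=\nu(z_0)$, and take
$h=(z-z_0-\delta\nu)^{-2}$ with small $\delta>0$. The sets
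$\Omega_\delta=\delta^{-1}(\Omega-z_0)$ lie in $\{|y-\nu|\ge1\}$. As $\delta\to0$,
their indicator functions tend almost everywhere to that of
$\{y\cdot\nu<0\}$. The substitution $z=z_0+\delta y$ turns (\ref{beta}) into
$$
\int_{\Omega_\delta}\frac{\beta(z_0+\delta y)}{|y-\nu|^6}\,dy=O(\delta^2).
$$
Dominated convergence gives $\beta(z_0)=0$. Thus $\beta=0$ on $\partial\Omega$, and
$\nabla\beta$ is normal there. Now divide by $\delta$ and use
$|\beta(z_0+\delta y)|\le C\delta|y|$ to pass to the limit again:
$$
\partial_\nu\beta(z_0)\int_{\{y\cdot\nu<0\}}\frac{y\cdot\nu}{|y-\nu|^6}\,dy=0 .
$$
The integral is negative, so $\partial_\nu\beta(z_0)=0$. $\blacksquare$

\medskip
We come to the reduction itself. Put
\begin{equation}\label{v}
v=2\partial(\mu u)-p,\qquad W=\begin{pmatrix}\ov u\\ v\end{pmatrix}.
\end{equation}
With $\theta=1/(1+\alpha\mu)$, $k=(2-\theta)/(4\mu)$ and $l=\theta/(4\mu)$, define
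two matrices of class $C^1(\ov\Omega)$ by
\begin{equation}\label{AQ}
A=\begin{pmatrix}-2k\mu_{\ov z}&-l\\ 4l\mu_{\ov z}^2&2k\mu_{\ov z}\end{pmatrix},
\qquad
Q=\begin{pmatrix}2l\mu_z&k\\ 2\mu_{z\ov z}-4k|\mu_z|^2&-2l\mu_{\ov z}\end{pmatrix}.
\end{equation}

\begin{proposition}\label{red}
{\bf A)} Formula (\ref{v}) is a bijection from the solutions
$(u,p)\in H^1\times L^2$ of (\ref{sys}) onto the solutions $W\in H^1\times L^2$ of
$\dbar W=AW+Q\ov W$.

{\bf B)} Let $\mu_1=\mu_2$ and $\nabla\mu_1=\nabla\mu_2$ on $\partial\Omega$. If two
solutions $(u_1,p_1)$ and $(u_2,p_2)$ have the same Cauchy data, then
$W_1-W_2\in H^1_0$.
\end{proposition}

{\bf Proof.}
A) Write $X=v-2\mu_zu$, so that (\ref{v}) reads $X=2\mu\partial u-p$. The second
equation in (\ref{csys}) is then equivalent to $p=-\theta\re X$. Hence it gives
\begin{equation}\label{first}
\partial u=\frac{X-\theta\re X}{2\mu}=kX-l\ov X .
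\end{equation}
Conversely, if $(u,v)$ satisfies (\ref{first}), the real function
$p=-\theta\re X$ satisfies (\ref{v}), and so the second equation in (\ref{csys})
holds. Next, by (\ref{v}),
\begin{equation}\label{key}
\dbar v=2\partial(\mu_{\ov z}u)+\big\{2\partial(\mu\dbar u)-\dbar p\big\}.
\end{equation}
So the first equation in (\ref{csys}) is equivalent to
\begin{equation}\label{second}
\dbar v=2\mu_{z\ov z}u+2\mu_{\ov z}(kX-l\ov X).
\end{equation}
The conjugate of (\ref{first}), together with (\ref{second}), is the system
$\dbar W=AW+Q\ov W$.

B) Let $[g]$ denote $g_1-g_2$, extended by zero to $\C$. The functions $[\mu u]$
and $[\mu_{\ov z}u]$ have zero trace on $\partial\Omega$. They therefore belong to
$H^1(\C)$, and their first derivatives may be taken inside the bracket. The
equality $N_1=N_2$ says that $\dbar[p]=2\partial[\mu\dbar u]$ on the whole plane.
The computation (\ref{key}), now performed on $\C$, gives
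$$
\dbar[v]=2\partial[\mu_{\ov z}u]\in L^2(\C).
$$
By Proposition \ref{cauchy} B we have $v_1-v_2\in H^1_0$. Also $u_1-u_2\in H^1_0$
by hypothesis. $\blacksquare$

\section{Completion of the proofs of Theorems \ref{thmNS} and \ref{thmL}}

\begin{proposition}\label{lin}
If $\mathcal C_{\mu_1,\alpha_1}=\mathcal C_{\mu_2,\alpha_2}$, then $\mu_1=\mu_2$ and
$\alpha_1=\alpha_2$ in $\Omega$.
\end{proposition}

{\bf Proof.}
By Propositions \ref{bdry} and \ref{red}, the matrices (\ref{AQ}) of the two media
satisfy the hypothesis of Proposition \ref{gauge}. Let $G$ be the matrix which it
provides. Fix $z_0\in\Omega$ and consider the rigid motions
$$
u=c+it(z-z_0),\quad p=0,\qquad c\in\C,\ t\in\R .
$$
They solve (\ref{csys}) for both media. By Proposition \ref{bdry}, the vectors
$W_j=\ov ue_1+2\partial(\mu_ju)e_2$ agree on $\partial\Omega$. Hence $W_2=GW_1$.
Both sides are continuous, and at the point $z_0$ we get
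$$
\ov c\,e_1+2(c\,\partial\mu_2+it\mu_2)\,e_2
=\ov c\,Ge_1+2(c\,\partial\mu_1+it\mu_1)\,Ge_2 .
$$
Comparing the coefficients of $\ov c$, of $t$ and of $c$, we find that
$$
Ge_1=e_1,\qquad Ge_2=\frac{\mu_2}{\mu_1}\,e_2,\qquad
\frac{\partial\mu_1}{\mu_1}=\frac{\partial\mu_2}{\mu_2}
$$
at every point of $\Omega$. By the last equality, the real function
$\log(\mu_2/\mu_1)$ is constant. It vanishes on $\partial\Omega$, so $\mu_1=\mu_2$
and $G=I$. Now $GQ_1=Q_2\ov G$ gives $Q_1=Q_2$. The upper right entries show that
$k_1=k_2$, whence $\theta_1=\theta_2$ and $\alpha_1=\alpha_2$. $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{thmNS}.}
By Proposition \ref{lin} it suffices to show that
$\mathcal C_{\mu_1,0}=\mathcal C_{\mu_2,0}$. We linearize at the zero solution, as
in \cite{LW,LUW}, and return to real notation. Let $f$ be a smooth field on
$\partial\Omega$ with zero total flux. Let $U_j$ be the Stokes velocity with
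viscosity $\mu_j$ and boundary value $f$.

We first recall why (\ref{NS}) has a solution with boundary value $tf$ for small
$t>0$. The equation $-2\dv(\mu\epsilon(u))+\nabla p=g$ can be written as
$$
-\Delta u+\nabla(p/\mu)=\mu^{-1}\big(g+2\epsilon(u)\nabla\mu\big)+p\nabla\mu^{-1}.
$$
A weak solution of the Stokes equations with constant viscosity, force in $L^2$
and boundary value in $H^{\frac32}(\partial\Omega)$ lies in $H^2\times H^1$, with
the corresponding estimate \cite[Section IV.6]{Ga}. Hence the same is true for
the viscosity $\mu$. Since
$\|(u\cdot\nabla)u'\|_{L^2}\le C\|u\|_{H^2}\|u'\|_{H^2}$, the contraction principle
gives the required solution.

By hypothesis there are thus solutions $(u_j,p_j)$ of (\ref{NS}) with viscosity
$\mu_j$ and boundary value $tf$, and with the same $(\partial_\nu u_j,p_j)$ on
$\partial\Omega$. Test (\ref{NS}) with the divergence free field
$r_j=u_j-tU_j\in H^1_0$. Since $\int_\Omega((u_j\cdot\nabla)r_j)\cdot r_j\,dx=0$,
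we get
$$
\int_\Omega2\mu_j|\epsilon(r_j)|^2dx
=-t\int_\Omega((u_j\cdot\nabla)U_j)\cdot r_j\,dx
\le Ct\big(t+\|r_j\|_{H^1}\big)\|r_j\|_{H^1}.
$$
By Korn's inequality, $\|r_j\|_{H^1}=O(t^2)$.

On $\partial\Omega$ we have $\nabla u_1=\nabla u_2$, $p_1=p_2$ and $\mu_1=\mu_2$, so
the two tractions agree. By Green's formula, for each divergence free
$\varphi\in H^1(\Omega;\R^2)$ the integral
$$
\int_\Omega\big\{2\mu_j\epsilon(u_j):\nabla\varphi
+((u_j\cdot\nabla)u_j)\cdot\varphi\big\}\,dx
$$
is independent of $j$. Divide by $t$ and let $t\to0$. We find that the functional
$$
L(\varphi)=\int_\Omega\big(2\mu_1\epsilon(U_1)-2\mu_2\epsilon(U_2)\big):\nabla\varphi\,dx
$$
vanishes on all such $\varphi$. By density this remains true for every
$f\in H^{\frac12}(\partial\Omega)$ with zero total flux.

The map $\dv:H^1(\Omega;\R^2)\to L^2$ is onto, as one sees by taking the gradient
of a Newton potential. Since $L$ vanishes on its kernel, there is $\psi\in L^2$
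with $L(\varphi)=\int_\Omega\psi\dv\varphi\,dx$ for all $\varphi\in H^1(\Omega;\R^2)$.
Given a pressure $P_1$ for $U_1$, put $P_2=P_1-\psi$. The stresses
$\sigma_j=2\mu_j\epsilon(U_j)-P_jI$ then satisfy
$$
\int_\Omega(\sigma_1-\sigma_2):\nabla\varphi\,dx=0
\quad\mbox{for all }\varphi\in H^1(\Omega;\R^2).
$$
So $(U_2,P_2)$ is a Stokes solution with the same Cauchy data as $(U_1,P_1)$.
This proves $\mathcal C_{\mu_1,0}\subset\mathcal C_{\mu_2,0}$, and the opposite
inclusion follows by symmetry. $\blacksquare$

\medskip
{\bf Remark 6.1.} {\it The hypothesis $\mu_1=\mu_2$ on $\partial\Omega$ served only
to pass from $(\partial_\nu u,p)$ to the traction. It can be dropped if the
traction itself is measured.}

\medskip
{\bf Proof of Theorem \ref{thmL}.}
Put $\alpha_j=1/(\lambda_j+\mu_j)$. The set $\mathcal C_{\mu_j,\alpha_j}$ is the
graph of $\frac12\Lambda_{\mu_j,\lambda_j}$ in complex notation, so the two sets
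coincide. Proposition \ref{lin} gives $\mu_1=\mu_2$ and $\alpha_1=\alpha_2$, and
hence $\lambda_1=\lambda_2$. $\blacksquare$

\end{document}
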